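\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{url}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}

\newcommand{\ve}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dmin}{\delta_{\min}^{\alpha}}

\allowdisplaybreaks

\begin{document}
\title{Difference sets and small gaps: a short self-contained proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(a_n)_{n\geq 1}$ be an increasing sequence of positive integers whose first $N$ terms have $C_N$ distinct differences. Aistleitner, El-Baz and Munsch showed that for almost all $\alpha$ the minimal gap of $a_1\alpha,\dots,a_N\alpha$ mod $1$ is at most $1/C_N$ for infinitely many $N$. They also gave a refinement for slowly growing sequences, and a lower bound which matches up to logarithmic factors. The known proofs rest on the solution of the Duffin--Schaeffer conjecture by Koukoulopoulos and Maynard. We give a short proof from first principles, which includes a proof of this input. It keeps the induction on primes of Green and Walker, but needs neither the anatomy of integers nor the regularisation step in the simplified argument of Hauke-Treuer, Vazquez and Walker. The only facts about the distribution of primes that we use are the estimates of Chebyshev and Mertens.
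\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $a_1<a_2<\cdots$ be positive integers, and write $A_N=\{a_1,\dots,a_N\}$. We denote by $Z_N$ the set of positive elements of the difference set $A_N-A_N$, and put $C_N=\#(A_N-A_N)=2\,\#Z_N+1$. For $\alpha\in[0,1]$ and $N\geq 2$, the minimal gap of the points $a_1\alpha,\dots,a_N\alpha$ mod $1$ is
$$
\dmin(N)=\min_{z\in Z_N}\|z\alpha\|,
$$
where $\|\cdot\|$ is the distance to the nearest integer. Rudnick \cite{rud} bounded this quantity for almost all $\alpha$ by means of the additive energy of $A_N$. Aistleitner, El-Baz and Munsch \cite{aem} showed that the relevant parameter is $C_N$. The purpose of the present paper is to give a simple proof of their main result.\footnote{In Theorem \ref{th1} and in Sections \ref{s:lower} and \ref{s:upper} we follow the convention of \cite{aem} that $\log x$ stands for $\max\{1,\log x\}$, and $\log_2x=\log\log x$. Throughout, $\lambda$ is Lebesgue measure, $\varphi$ is Euler's function, $p$ is a prime, $v_p$ is the $p$-adic valuation, and $[q,r]$ is the least common multiple. Implied constants are absolute unless a subscript indicates otherwise.}

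\begin{thm}[{\cite[Theorem 1]{aem}}]\label{th1}
For every strictly increasing sequence $(a_n)_{n\geq1}$ of positive integers and every $\ve>0$, almost all $\alpha\in[0,1]$ satisfy
\begin{align}
\dmin(N)&\leq \frac{\log_2a_N}{C_N\log N\log_2N} &&\text{for infinitely many $N$},\label{up1}\\
\dmin(N)&\leq \frac{1}{C_N} &&\text{for infinitely many $N$},\label{up2}\\
\dmin(N)&\geq \frac{1}{C_N\log N(\log_2N)^{1+\ve}} &&\text{for all sufficiently large $N$}.\label{low}
\end{align}
\end{thm}

\begin{rmks}
\begin{enumerate}[(i)]
\item The lower bound \eqref{low}, which also appears in work of Regavim \cite{reg}, is easy. All the difficulty lies in the upper bounds.
\item In \cite{aem}, the bound \eqref{up1} is deduced from the conjecture of Duffin and Schaeffer \cite{ds}, proved by Koukoulopoulos and Maynard \cite{km}. For \eqref{up2} the authors introduce partially reduced fractions, prove an overlap estimate for them, and modify the denominators so that \cite[Proposition 5.4]{km}, the central estimate of that paper, can be applied.
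\item Hauke-Treuer and Munsch \cite{hm} recently found a shorter route to \eqref{up2}. They use Catlin's conjecture \cite{cat}, also proved in \cite{km}, as a black box. The proof in \cite{km} was in turn considerably simplified by Hauke-Treuer, Vazquez and Walker \cite{hvw}, building on work of Green and Walker \cite{gw}. As far as we know, the simplest complete proof of Theorem \ref{th1} so far combines \cite{hm} and \cite{hvw} with the overlap estimate of Pollington and Vaughan \cite{pv} and the reduction in \cite[Section 5]{km}.
\end{enumerate}
\end{rmks}

With a few more lines we also recover the convergence/divergence test of \cite{aem}. Put $Z=\bigcup_NZ_N$. For $z\in Z$ let $\mathcal N(z)$ be the least $N$ with $z\in Z_N$, and for $z\notin Z$ let $\mathcal N(z)=\infty$. An empty supremum is taken to be $0$.

\begin{thm}[{\cite[Theorem 3]{aem}}]\label{th2}
Let $\eta:\mathbb N\to[0,\infty)$. The set of $\alpha\in[0,1]$ such that $\dmin(N)\leq\eta(N)$ for infinitely many $N$ has measure $0$ if the series
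\begin{equation}\label{series}
\sum_{q=1}^\infty\varphi(q)\sup_{b\geq1}\frac{\sup_{\ell\geq\mathcal N(bq)}\eta(\ell)}{bq}
\end{equation}
converges, and measure $1$ if it diverges.
\end{thm}

We derive both theorems from the following finite form of the Koukoulopoulos--Maynard theorem. (For the relation between uniform statements of this kind and the Duffin--Schaeffer conjecture, see \cite{li}.) Its proof is where the main simplification takes place.

\begin{thm}\label{th3}
Let $\Delta:\mathbb N\to[0,\infty)$ have finite support, and put $\Psi=\sum_q\varphi(q)\Delta(q)$. Then
$$
\lambda\Big(\Big\{\alpha\in[0,1]:~\Big|\alpha-\frac aq\Big|<\Delta(q)\text{ for some reduced fraction }\frac aq\Big\}\Big)\gg\min\{1,\Psi\}.
$$
\end{thm}

\begin{rmks}
\begin{enumerate}[(i)]
\item Our argument differs from that of \cite{hvw} in two main respects. First, we bound the Euler product in the overlap estimate by a sum over \emph{single} primes. As a result we never have to count integers with unusually many prime factors, nor to carry such a condition through an induction. Secondly, we estimate the structured pairs left at the end of the induction directly from the identity $\sum_{d\mid n}\varphi(d)=n$, without first passing to a subgraph in which all degrees are large (Lemma \ref{l:pivot}).
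\item The induction itself is not ours. The idea that the valuations in a minimal counterexample concentrate around those of one integer was extracted from \cite{km} by Green and Walker \cite{gw}, and adapted to totient weights in \cite{hvw}. The preprint \cite{oai} on inhomogeneous approximation also uses this method to prove a weighted estimate for least common multiples. Further attributions are given where the ideas are used.
\item No result from the papers above is assumed. We use Chebyshev's bound $\sum_{n\leq X}\Lambda(n)\ll X$, Mertens's estimate $\sum_{p\leq X}1/p=\log\log X+O(1)$ for $X\geq2$, and its standard consequence $\varphi(n)\gg n/\log_2n$. From measure theory we use the first Borel--Cantelli lemma, Lebesgue's density theorem, and the ergodicity of $\alpha\mapsto2\alpha$ mod $1$.
\end{enumerate}
\end{rmks}

\section{Proof of Theorem \ref{th3}}

\subsection{Outline and heuristics}

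We apply the second moment method. For a rational number $x$ with reduced denominator $q$, let $I_x=(x-\Delta(q),x+\Delta(q))$. For $q,r$ in the support of $\Delta$, not necessarily distinct, put
$$
R(q,r)=\sum_{x\neq y}\lambda(I_x\cap I_y),\qquad D(q,r)=[q,r]\max\{\Delta(q),\Delta(r)\},
$$
where $x\in\mathbb Q\cap[0,1)$ has reduced denominator $q$ and $y\in\mathbb Q$ has reduced denominator $r$. The theorem follows from two lemmas.

\begin{lemma}[Overlap estimate]\label{l:overlap}
We have
$$
R(q,r)\ll\varphi(q)\Delta(q)\,\varphi(r)\Delta(r)\Bigg(1+\sum_{\substack{p>D(q,r)^3\\ v_p(q)\neq v_p(r)}}\frac{\log p}{p}\Bigg).
$$
\end{lemma}

\begin{lemma}[Small least common multiples are rare]\label{l:lcm}
Let $q$ and $r$ be independent random positive integers with finitely supported distributions $\mu$ and $\nu$. For $S,T>0$ let $E$ be the event that
\begin{equation}\label{E}
[q,r]\,\mu(q)\leq S\varphi(q)\qquad\text{and}\qquad[q,r]\,\nu(r)\leq T\varphi(r).
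\end{equation}
Then $\PP(E)\ll(ST)^{1/3}$, and for every prime $p$
\begin{equation}\label{oneprime}
\PP\big(E,\ v_p(q)\neq v_p(r)\big)\ll(ST/p)^{1/3}.
\end{equation}
\end{lemma}

The series $\sum_p(\log p)/p$ only just diverges, so it is enough to save any fixed power of $p$ when averaging Lemma \ref{l:overlap} over $q$ and $r$. The bound \eqref{oneprime} will save $p^{1/9}$. After rescaling, the first assertion of Lemma \ref{l:lcm} is the special case of \cite[Theorem 1.7]{hvw} with no condition on prime factors, and \eqref{oneprime} follows from it by conditioning on one prime.

\subsection{The overlap estimate}

Up to \eqref{pv} below, the argument is a version of that of Pollington and Vaughan \cite{pv}. In place of a sieve we use the usual Chebyshev-type bound for sums of multiplicative functions (cf.\ \cite{hr}).

\begin{proof}[Proof of Lemma \ref{l:overlap}]
Write $L=[q,r]$, $D=D(q,r)$ and $w=L/\gcd(q,r)$, so that $p\mid w$ exactly when $v_p(q)\neq v_p(r)$. If a pair $x\neq y$ contributes to $R(q,r)$, then $x-y=j/L$ for an integer $j$ with $0<|j|<2D$, and it contributes at most $2\min\{\Delta(q),\Delta(r)\}=2\Delta(q)\Delta(r)L/D$.

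The number $n(j)$ of pairs with $x-y=j/L$ is the number of pairs of residues mod $L$ with additive orders $q,r$ and difference $j$. By the Chinese remainder theorem it is a product of local counts, one for each $p^e\,\|\,L$. Write the local count as $\rho_p\,\varphi(p^{v_p(q)})\varphi(p^{v_p(r)})/p^e$.
\begin{itemize}
\item If $p\mid w$, exactly one of the two residues is a unit mod $p^e$. Hence $\rho_p=0$ if $p\mid j$. If $p\nmid j$, the non-unit can be any residue of the prescribed order, and $\rho_p=p/(p-1)$.
\item If $p\nmid w$, both residues are units. The local count is $p^e(1-1/p)$ if $p\mid j$, and $p^e(1-2/p)$ otherwise. Thus $\rho_p=p/(p-1)$ and $\rho_p\leq1$, respectively.
\end{itemize}
Let $h(j)=j/\varphi(j)$ if $\gcd(j,w)=1$, and $h(j)=0$ otherwise. We have shown that $n(j)\leq\frac{\varphi(q)\varphi(r)}{L}\frac{w}{\varphi(w)}h(|j|)$, and so
\begin{equation}\label{Rh}
R(q,r)\leq4\,\varphi(q)\Delta(q)\,\varphi(r)\Delta(r)\,\frac{w}{\varphi(w)}\,\frac1D\sum_{1\leq j\leq2D}h(j).
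\end{equation}

The function $h$ is multiplicative, and $h(ab)\leq2h(a)$ whenever $b$ is a prime power. Since $\log X\leq X/j+\sum_{b\mid j}\Lambda(b)$, Chebyshev's bound gives, for $X\geq2$,
\begin{align*}
\log X\sum_{j\leq X}h(j)&\leq\sum_{a\leq X}h(a)\Big(\frac Xa+2\sum_{b\leq X/a}\Lambda(b)\Big)\\
&\ll X\sum_{a\leq X}\frac{h(a)}{a}\leq X\prod_{p\leq X,\ p\nmid w}\Big(1+\frac{p}{(p-1)^2}\Big).
\end{align*}
By Mertens's estimate, $\sum_{j\leq X}h(j)\ll X\exp\big(-\sum_{p\mid w,\,p\leq X}1/p\big)$, and this also holds trivially for $0<X<2$. We insert this into \eqref{Rh}. As $w/\varphi(w)\ll\exp\big(\sum_{p\mid w}1/p\big)$ and $\sum_{2D<p\leq D^3}1/p\ll1$, we obtain
\begin{equation}\label{pv}
R(q,r)\ll\varphi(q)\Delta(q)\,\varphi(r)\Delta(r)\exp\Big(\sum_{p\mid w,\ p>D^3}\frac1p\Big).
\end{equation}
Finally, put $V=1+\sum_{p\mid w,\,p>D^3}(\log p)/p$. Splitting the primes at $e^V$, we find that
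$$
\sum_{p\mid w,\ p>D^3}\frac1p\leq\sum_{p\leq e^V}\frac1p+\frac1V\sum_{p\mid w,\ p>D^3}\frac{\log p}{p}\leq\log V+O(1).
$$
So the exponential in \eqref{pv} is $O(V)$, as claimed.
\end{proof}

\subsection{Least common multiples and auxiliary lemmas}

Call a positive integer $m$ a \emph{pivot} for $q,r$ if, for every $p$, the valuation $v_p(m)$ lies between $v_p(q)$ and $v_p(r)$, endpoints included. We state two auxiliary lemmas, prove them, and then deduce Lemma \ref{l:lcm}. The second is a weak form of \cite[Lemma 2.1]{gw}, and its proof is a shortened version of the one given there; see also \cite[Section 2]{oai}.

\begin{lemma}\label{l:pivot}
In the setting of Lemma \ref{l:lcm}, every fixed $m\geq1$ satisfies
$$
\PP(E,\ m\text{ is a pivot for }q,r)\leq2\sqrt{ST}.
$$
\end{lemma}

\begin{lemma}\label{l:conc}
Let $(\beta_i)_{i\geq0}$ and $(\gamma_j)_{j\geq0}$ be finitely supported probability vectors, let $p$ be a prime, and put $c_{ij}=p^{-|i-j|/3}(\beta_i\gamma_j)^{2/3}$. Then
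\begin{equation}\label{csum}
\sum_ic_{ii}\leq1\qquad\text{and}\qquad\sum_{i\neq j}c_{ij}\leq10p^{-1/3}.
\end{equation}
If $\sum_{i,j}c_{ij}\geq1$, then there is an index $k\geq0$ such that
\begin{equation}\label{conc}
\sum_{i\neq k,\ j\neq k}c_{ij}\ll p^{-4/3}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:pivot}]
Write $n^*=n/\gcd(n,m)$. If $m$ is a pivot for $q,r$, then comparing valuations shows that $[q,r]=mq^*r^*$. Fix $q$ and an integer $s\geq1$, and consider those $r$ with $r^*=s$ for which $E$ holds and $m$ is a pivot. They all divide $ms$, so by \eqref{E} their total $\nu$-mass is at most
$$
\frac{T}{mq^*s}\sum_{r\mid ms}\varphi(r)=\frac{T}{q^*}.
$$
Let $t>0$. Summing over $s\leq tq^*$ and averaging over $q$, we see that the pairs with $r^*\leq tq^*$ contribute at most $tT$ to the probability. By symmetry, those with $q^*\leq r^*/t$ contribute at most $S/t$. Now take $t=\sqrt{S/T}$.
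\end{proof}

\begin{proof}[Proof of Lemma \ref{l:conc}]
For sets of indices $I,J$ write $\beta(I)=\sum_{i\in I}\beta_i$ and $\gamma(J)=\sum_{j\in J}\gamma_j$. For every integer $s$, the Cauchy--Schwarz inequality gives
$$
\sum_{i\in I,\ i+s\in J}(\beta_i\gamma_{i+s})^{2/3}\leq\Big(\sum_{i\in I,\ i+s\in J}\sqrt{\beta_i\gamma_{i+s}}\Big)^{4/3}\leq\big(\beta(I)\gamma(J)\big)^{2/3}.
$$
Since $\sum_{s\neq0}p^{-|s|/3}\leq10p^{-1/3}$, it follows that
\begin{equation}\label{box}
\sum_{i\in I\cap J}c_{ii}\leq\big(\beta(I)\gamma(J)\big)^{2/3},\qquad
\sum_{\substack{i\in I,\ j\in J\\ i\neq j}}c_{ij}\leq10p^{-1/3}\big(\beta(I)\gamma(J)\big)^{2/3}.
\end{equation}
This proves \eqref{csum}. Next choose $k$ so that $\beta_k\gamma_k$ is maximal, and write $\beta_k\gamma_k=1-\theta$. Then
$$
\sum_ic_{ii}\leq(1-\theta)^{1/6}\sum_i\sqrt{\beta_i\gamma_i}\leq1-\theta/6.
$$
The set $I=\{i:i\neq k\}$ has $\beta(I)\leq\theta$ and $\gamma(I)\leq\theta$. If $i\neq j$, then $i\in I$ or $j\in I$, so \eqref{box} gives $\sum_{i\neq j}c_{ij}\leq20p^{-1/3}\theta^{2/3}$. Hence $\sum_{i,j}c_{ij}\geq1$ forces $\theta/6\leq20p^{-1/3}\theta^{2/3}$, so that $\theta\ll1/p$. By \eqref{box} with $J=I$, the sum in \eqref{conc} is at most $11\theta^{4/3}\ll p^{-4/3}$.
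\end{proof}

\begin{proof}[Proof of Lemma \ref{l:lcm}]
Let $\mathcal P$ be a finite set of primes. Call $K$ \emph{admissible} for $\mathcal P$ if $\PP(E)\leq K(ST)^{1/3}$ for all $S,T>0$ and all $\mu,\nu$ supported on integers whose prime factors lie in $\mathcal P$.

\emph{Step 1: Conditioning on one prime} (cf.\ \cite[Lemma 3.1]{hvw}). Take such $\mu,\nu$ and a prime $p$, and suppose that $K$ is admissible for $\mathcal P\setminus\{p\}$. Put $\beta_i=\PP(v_p(q)=i)$ and $\gamma_j=\PP(v_p(r)=j)$, and define $c_{ij}$ as in Lemma \ref{l:conc}. We claim that
\begin{equation}\label{cond}
\PP\big(E,\ v_p(q)=i,\ v_p(r)=j\big)\leq K(ST)^{1/3}c_{ij}.
\end{equation}
We may assume that $\beta_i\gamma_j>0$. Conditionally on the two valuations, $q'=q/p^i$ and $r'=r/p^j$ are independent and prime to $p$, with distributions $\mu'(q')=\mu(q)/\beta_i$ and $\nu'(r')=\nu(r)/\gamma_j$. Let $e=\max\{i,j\}$. Then $[q,r]=p^e[q',r']$, $\varphi(q)\leq p^i\varphi(q')$ and $\varphi(r)\leq p^j\varphi(r')$. So \eqref{E} implies the same inequalities for $q',r',\mu',\nu'$, with
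$$
S'=Sp^{i-e}/\beta_i,\qquad T'=Tp^{j-e}/\gamma_j.
$$
The left-hand side of \eqref{cond} is therefore at most $\beta_i\gamma_jK(S'T')^{1/3}$, which equals the right-hand side.

\emph{Step 2: Large primes.} Fix an absolute constant $p_0$ such that the upper bounds in \eqref{conc}, summed over all $p>p_0$, total at most $1/2$. We show by induction on $\#\mathcal P$ that $4$ is admissible whenever all primes in $\mathcal P$ exceed $p_0$. Suppose instead that $\PP(E)>4(ST)^{1/3}$, so that in particular $ST<1$. For each $p\in\mathcal P$, the induction hypothesis and \eqref{cond} give
$$
\PP\big(v_p(q)=i,\ v_p(r)=j\ \big|\ E\big)\leq c_{ij}.
$$
Thus $\sum_{i,j}c_{ij}\geq1$, and Lemma \ref{l:conc} provides an index $k_p$. By the choice of $p_0$, with probability at least $1/2$ conditionally on $E$, we have $k_p\in\{v_p(q),v_p(r)\}$ for all $p\in\mathcal P$ simultaneously. In that case $m=\prod_{p\in\mathcal P}p^{k_p}$ is a pivot for $q,r$. Lemma \ref{l:pivot} now yields
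$$
\PP(E)\leq4\sqrt{ST}\leq4(ST)^{1/3},
$$
a contradiction. For $\mathcal P=\emptyset$ the same argument applies with $m=1$ and needs no induction hypothesis.

\emph{Step 3: All primes.} Summing \eqref{cond} over all $i,j$ and using \eqref{csum}, we see that adjoining one prime to $\mathcal P$ costs a factor of at most $11$. Hence $K=4\cdot11^{p_0}$ is admissible for every $\mathcal P$, which is the first assertion. Summing \eqref{cond} with this $K$ over $i\neq j$ gives \eqref{oneprime}.
\end{proof}

\subsection{The second moment}

We may assume that $\Psi>0$. The function $F=\sum_{x\in\mathbb Q}\mathbf 1_{I_x}$ has period $1$, and
$$
\int_0^1F\,d\lambda=2\Psi,\qquad\int_0^1F^2\,d\lambda=2\Psi+\sum_{q,r}R(q,r).
$$
Choose $q$ and $r$ independently with the common distribution $\mu(q)=\varphi(q)\Delta(q)/\Psi$. The condition $p>D(q,r)^3$ implies \eqref{E} with $S=T=p^{1/3}/\Psi$. Lemma \ref{l:overlap} and \eqref{oneprime} therefore give
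\begin{align*}
\sum_{q,r}R(q,r)&\ll\Psi^2+\Psi^2\sum_p\frac{\log p}{p}\,\PP\big(p>D(q,r)^3,\ v_p(q)\neq v_p(r)\big)\\
&\ll\Psi^2+\Psi^{4/3}\sum_p\frac{\log p}{p^{10/9}}\ll\Psi+\Psi^2.
\end{align*}
By Cauchy--Schwarz, the subset of $[0,1]$ on which $F>0$ has measure $\gg\Psi^2/(\Psi+\Psi^2)\gg\min\{1,\Psi\}$. This proves Theorem \ref{th3}.

\section{Proof of Theorem \ref{th2}}

We first pass to fractions which need not be reduced. The following lemma is the case of Catlin's conjecture that we need, and it is the only part of this section used for Theorem \ref{th1}. The reduction in its proof is due to Catlin \cite{cat}, and the step from positive to full measure to Cassels \cite{cassels}.

\begin{lemma}\label{l:catlin}
Let $\psi:\mathbb N\to[0,\infty)$ satisfy $\psi(z)/z\to0$, and put
\begin{equation}\label{Delta}
\Delta(q)=\sup_{z:\ q\mid z}\frac{\psi(z)}{z}.
\end{equation}
The set of $\alpha\in[0,1]$ with $\|z\alpha\|\leq\psi(z)$ for infinitely many $z$ has measure $0$ if $\sum_q\varphi(q)\Delta(q)$ converges, and measure $1$ otherwise.
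\end{lemma}

\begin{proof}
For $c=1,2$ let $W_c$ be the set of irrational $\alpha\in\mathbb R/\mathbb Z$ with $\|z\alpha\|\leq c\psi(z)$ for infinitely many $z$. The function $\Delta$ is bounded, and each supremum in \eqref{Delta} is attained. An irrational $\alpha$ lies in $W_1$ if and only if, for infinitely many $q$, there is a reduced fraction $a/q$ with $|\alpha-a/q|\leq\Delta(q)$. Indeed, if $|\alpha-b/z|\leq\psi(z)/z$ for infinitely many $z$, then these fractions converge to $\alpha$, so their reduced denominators tend to infinity. Conversely, we can rewrite $a/q$ with a denominator $z$ which attains the supremum.

The convergence case now follows from the first Borel--Cantelli lemma. In the divergence case, apply Theorem \ref{th3} to $\Delta$ restricted to $Q\leq q\leq Q'$, with $Q'$ so large that $\Psi\geq1$. The resulting lower bound does not depend on $Q$, so $\lambda(W_1)>0$.

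Let $G_Q=\{\alpha:\|z\alpha\|>\psi(z)\text{ for all }z\geq Q\}$. A point of $W_2$ lies in arbitrarily short closed intervals with centre $b/z$ and radius $2\psi(z)/z>0$, where $z\geq Q$. The middle half of such an interval misses $G_Q$. So no point of $W_2$ is a density point of $G_Q$, and $\lambda(W_2\cap G_Q)=0$. Taking the union over $Q$ gives $\lambda(W_2\setminus W_1)=0$. The measure-preserving map $\alpha\mapsto2\alpha$ sends $W_1$ into $W_2$, so $W_1$ is invariant up to a null set. By ergodicity, $\lambda(W_1)=1$.
\end{proof}

To prove Theorem \ref{th2}, put $\psi(z)=\sup_{\ell\geq\mathcal N(z)}\eta(\ell)$. With $\Delta$ as in \eqref{Delta}, the series \eqref{series} is $\sum_q\varphi(q)\Delta(q)$.

Suppose first that $\limsup\eta(N)>c$ for some $c>0$. Since $\dmin(N)\leq1/N$, the set in the theorem is all of $[0,1]$. Moreover, for every $Q$ and every $z\in Z$,
$$
\sum_{q>Q}\varphi(q)\Delta(q)\geq\frac cz\sum_{q\mid z,\ q>Q}\varphi(q)\geq c\Big(1-\frac{Q^2}{z}\Big).
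$$
As $Z$ is infinite, every tail of the series is at least $c$, and the series diverges.

Now suppose that $\eta(N)\to0$, so that $\psi$ is bounded, and let $\alpha$ be irrational. If $\dmin(N)\leq\eta(N)$, then some $z\in Z_N$ has $\|z\alpha\|\leq\eta(N)\leq\psi(z)$. A given $z$ arises in this way from only finitely many $N$, because $\|z\alpha\|>0$. Conversely, if $\|z\alpha\|\leq\psi(z)$, then $z\in Z$ and $\psi(z)=\eta(N)$ for some $N\geq\mathcal N(z)$, whence $\dmin(N)\leq\eta(N)$. Here $\mathcal N(z)\to\infty$ as $z\to\infty$. Thus the sets in Theorem \ref{th2} and Lemma \ref{l:catlin} contain the same irrational numbers, and the theorem follows.

\section{Proof of Theorem \ref{th1}, part 1: Lower bound}\label{s:lower}

This is the standard argument, as in \cite{aem,reg}. List the elements of $Z$ without repetition as $z_1,z_2,\dots$, in such a way that $\mathcal N(z_n)$ is non-decreasing. Then $Z_N=\{z_1,\dots,z_{M_N}\}$, where $M_N=\#Z_N$. Let
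$$
f(n)=\frac{1}{n\log n(\log_2n)^{1+\ve/2}}.
$$
The set of $\alpha\in[0,1]$ with $\|z_n\alpha\|<f(n)$ has measure at most $2f(n)$, which is summable. Hence $\inf_n\|z_n\alpha\|/f(n)>0$ for almost all $\alpha$. Since $f$ is decreasing and $M_N\leq C_N\leq N^2$, such $\alpha$ satisfy
$$
\dmin(N)\gg_\alpha f(C_N)\gg_\ve\frac{1}{C_N\log N(\log_2N)^{1+\ve/2}}.
$$
For large $N$ this implies \eqref{low}.

\section{Proof of Theorem \ref{th1}, part 2: Upper bounds}\label{s:upper}

We keep the enumeration from the previous section. Let $N=\mathcal N(z_n)$, so that $M_{N-1}<n\leq M_N$. The differences $a_i-a_1$ show that $M_{N-1}\geq N-2$, so $N-1\leq n$. The element $a_N$ creates at most $N-1$ new positive differences, so $M_N\leq2n-1$. Therefore
\begin{equation}\label{index}
N\leq n+1,\qquad C_N\leq4n,\qquad z_n\leq a_N,\qquad\dmin(N)\leq\|z_n\alpha\|.
\end{equation}
Also $N\to\infty$ as $n\to\infty$. In both applications of Lemma \ref{l:catlin} below we set $\psi=0$ outside $Z$, so that for irrational $\alpha$ all solutions of $\|z\alpha\|\leq\psi(z)$ lie in $Z$. The function $\Delta$ is defined by \eqref{Delta}.

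\subsection{The upper bound depending on the size of $a_N$}

We argue as in \cite{aem}. Put
$$
\psi(z_n)=\frac{\log_2z_n}{C_N\log N\log_2N},\qquad N=\mathcal N(z_n).
$$
Then $\psi(z)/z\to0$. From $\varphi(z)\gg z/\log_2z$ and \eqref{index} we get
$$
\sum_q\varphi(q)\Delta(q)\geq\sum_n\frac{\varphi(z_n)}{z_n}\psi(z_n)\gg\sum_n\frac{1}{n\log n\log_2n}=\infty.
$$
Lemma \ref{l:catlin} and \eqref{index} now give \eqref{up1}.

\subsection{The upper bound independent of the size of $a_N$}

Put $\psi(z_n)=1/(4n)$. By Lemma \ref{l:catlin} and \eqref{index}, it suffices to show that $\sum_q\varphi(q)\Delta(q)$ diverges. The idea of going through Catlin's series is that of \cite{hm}, and the blocks used below come from \cite{aem}. We verify the divergence by counting fractions which cannot be written with a smaller denominator from the block, a device which goes back to Cassels \cite{cassels}.

Let $M\geq2$ and $B=\{z_n:M<n\leq M^2\}$. For $z\in B$, let $\mathcal Q_z$ be the set of divisors of $z$ which divide no smaller element of $B$. These sets are pairwise disjoint. We claim that
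\begin{equation}\label{new}
\sum_{q\in\mathcal Q_z}\varphi(q)\gg\frac{z}{\log M}.
\end{equation}
The left-hand side counts the $a\in\{1,\dots,z\}$ for which the reduced denominator of $a/z$ lies in $\mathcal Q_z$. For each $z'\in B$ with $z'<z$, choose a prime $p$ with $v_p(z)>v_p(z')$. If $p\nmid a$, then the reduced denominator of $a/z$ does not divide $z'$. So every $a$ which is divisible by none of the chosen primes is counted. These primes divide $z$, and there are at most $M^2$ of them. The proportion of such $a$ is thus at least
$$
\Big(1-\frac1{M^2}\Big)^{M^2}\prod_{p\leq M^2}\Big(1-\frac1p\Big)\gg\frac1{\log M},
$$
which proves \eqref{new}. Consequently, for an absolute constant $c>0$,
$$
\sum_{z\in B}\sum_{q\in\mathcal Q_z}\varphi(q)\frac{\psi(z)}{z}\geq c,
$$
since $\sum_{M<n\leq M^2}1/n\gg\log M$. In this double sum each $q$ occurs at most once, and $\psi(z)/z\leq\min\{\Delta(q),1/M\}$. Hence for every $Q$
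$$
\sum_{q>Q}\varphi(q)\Delta(q)\geq c-\frac{Q^2}{M}.
$$
Letting $M\to\infty$, we see that every tail of the series is at least $c$, so the series diverges. This proves \eqref{up2} and completes the proof of Theorem \ref{th1}.

\subsection{Comments on the proof}

In \cite{km} and \cite{hvw}, the exponential in \eqref{pv} is controlled by bounding, for each $t$, the weight of the pairs with $D(q,r)\leq t$ for which $\sum_{p\mid w,\,p\geq t}1/p$ is large. This condition involves many primes at once. It has to be followed through the induction, and is exploited at the end by estimates on the anatomy of integers. In \cite{hvw} this gives a saving which is exponential in $t$ and is useful for quantitative results. For a second moment bound up to a constant, the last step in the proof of Lemma \ref{l:overlap} shows that one prime at a time is enough. The saving at that prime is the factor $p^{-|i-j|/3}$ in \eqref{cond}, which the induction provides in any case.

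Finally, Theorem \ref{th3} places no restriction on the size of $\Delta$. Together with Gallagher's zero-one law for approximation by reduced fractions \cite{gal}, it therefore also gives the Duffin--Schaeffer conjecture in full.

\end{document}
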